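\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\can}{{}^{\omega}2}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\rk}{{\rm rk}}
\newcommand{\NPr}{{\rm NPr}_{\omega_1}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bV}{{\mathbf V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Overlapping translations: a short proof]{Many but not perfectly many
overlapping translations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ros{\l}anowski and Shelah proved that for $\lambda<\lambda_{\omega_1}$ and
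$3\leq\iota<\omega$, a ccc forcing notion of size $\lambda$ adds a
$\Sigma^0_2$ set $B\subseteq\can$ which has $\lambda$ translations meeting
pairwise in at least $2\iota$ points, but no perfect set of such
translations. We give a short self-contained proof. The forcing conditions
are finite one-to-one functions, and the generic object is a graph. The set
$B$ is then defined from this graph by an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}
Shelah \cite{Sh:522} used a rank on models to define a cardinal
$\lambda_{\omega_1}$ which governs the size of squares in Borel sets. A Borel
subset of the plane containing a $\lambda_{\omega_1}$--square contains a
perfect square, whereas below $\lambda_{\omega_1}$ one can add $\Sigma^0_2$
counterexamples by ccc forcing. Kubi\'s and Shelah \cite{KS} later built
such $\Sigma^0_2$ sets in ZFC, so that only the square has to be forced.

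The same phenomenon occurs for the relation ``$B+x$ and $B+y$ have at least
$k$ common points'', where $B\subseteq\can$. Ros{\l}anowski and Rykov
\cite{RR} showed this for $\aleph_1$ translations and $k=4$. Ros{\l}anowski
and Shelah \cite[Theorem 4.4]{RS1} proved it for every
$\lambda<\lambda_{\omega_1}$ and every even $k\geq 6$. They went on to
construct the sets in ZFC, allowing also $k=4$ \cite{RS2}, and to treat
perfect Abelian Polish groups \cite{RS3}. In \cite{RS4} they simplified the
forcing somewhat and made the intersections uncountable. The proofs in
\cite{RS1,RS2,RS4} work with finite approximations to $B$ and with a second,
``non-disjointness'' rank on them. In \cite{RS1} a condition has nine
components subject to eleven demands, and much of the work goes into
preserving the algebraic demands and the demands on ranks simultaneously.

Here we reprove the theorem of \cite{RS1}, in the stronger form known from
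\cite{RS4}, by separating the algebra from the forcing. The algebra is done
once, in ZFC: every $\Sigma^0_2$ graph without perfect cliques yields a set
$B$ without perfectly many overlapping translations. What remains is to add a
$\Sigma^0_2$ graph with a clique of size $\lambda$ and no perfect clique. This
is essentially \cite[Theorem 1.13]{Sh:522}, and we give a short proof of it
too. Our conditions are arbitrary finite one-to-one functions, they are
amalgamated by appending one digit, and a Baire category argument replaces
the second rank. No result of the papers above is assumed. Besides the basics
of forcing, we use only the $\Delta$--system lemma, the Baire category
theorem, and the fact that compact zero-dimensional metrizable spaces embed
into $\can$.

Several ingredients have earlier sources. Labelling a finite set with its
rank and a witness for that rank comes from \cite{Sh:522,RS1}. Adding one
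independent vector to both ends of an edge comes from \cite{RR}, and the last
step of our Proposition \ref{transfer} is the easy infinite case of
\cite[Lemma 2.3]{RR}. A last digit which keeps the parts of an amalgam apart
is used for universal trees in \cite[Section 5]{KS}. For $\lambda=\aleph_1$,
perfect sets are excluded by category methods in \cite{RR} and in the
introduction of \cite{RS2}.

Section 2 turns the hypothesis on $\lambda$ into a coloring of finite
sequences. Section 3 passes from graphs to translations, and Section 4
contains the forcing and the main theorem.
\medskip

\noindent{\bf Notation}:\qquad As in \cite{RS1}, $p\leq q$ means that the
condition $q$ is stronger than $p$.
\begin{enumerate}
\item $\lambda$ is an infinite cardinal. Perfect sets are nonempty.
\item We regard $\can$ as a vector space over $\bbZ_2$, with the product
topology.
\item A {\em tuple\/} is a finite sequence $\bar a=\langle
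a_0,\ldots,a_{m-1}\rangle$ {\em without repetitions and of length $m\geq 2$}.
\item For a finite sequence $\bar a$, we write $\bar a(k/b)$ for the result of
replacing $a_k$ by $b$, and $\bar a\conc b$ for the result of appending $b$.
\item Functions and restrictions act on tuples entry by entry. Thus
$p(\bar a)=\langle p(a_i):i<m\rangle$, and if the entries of $\bar s$ are
sequences, then $\bar s\rest n=\langle s_i\rest n:i<m\rangle$.
\end{enumerate}

\section{The rank}
Let $\bbM$ be a model in a countable vocabulary whose universe is $\lambda$.
For $\bar a\in{}^m\lambda$, a quantifier free formula
$\varphi(x_0,\ldots,x_{m-1})$ and $k<m$, put
\[S(\bar a,\varphi,k)=\{b<\lambda:\bbM\models\varphi[\bar a(k/b)]\}.\]
This set does not depend on $a_k$.

\begin{definition}[{\cite[Section 1]{Sh:522}, \cite[Section 2]{RS1}}]
\label{rank}
Let $w\subseteq\lambda$ be finite and nonempty, and let $\bar a$ list $w$
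without repetitions. The relation $\rk(w,\bbM)\geq\delta$ is defined by
recursion on $\delta$. Below, $\varphi$ ranges over the quantifier free
formulas with $\bbM\models\varphi[\bar a]$, and $k<|w|$.
\begin{enumerate}
\item[(a)] $\rk(w,\bbM)\geq 0$ if all the sets $S(\bar a,\varphi,k)$ are
uncountable.
\item[(b)] For limit $\delta$, $\rk(w,\bbM)\geq\delta$ if
$\rk(w,\bbM)\geq\gamma$ for all $\gamma<\delta$.
\item[(c)] $\rk(w,\bbM)\geq\delta+1$ if each of the sets $S(\bar a,\varphi,k)$
has an element $b\notin w$ with $\rk(w\cup\{b\},\bbM)\geq\delta$.
\end{enumerate}
The statement $\NPr(\lambda)$ says that for some such model $\bbM$ and some
$\delta^*<\omega_1$, no $w$ satisfies $\rk(w,\bbM)\geq\delta^*$. The least
cardinal for which it fails is $\lambda_{\omega_1}$.
\end{definition}

The rank will be used only through the following lemma.

\begin{lemma}
\label{coloring}
Assume $\NPr(\lambda)$. There are a countable set $C$, a coloring $c$ of the
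tuples in $\lambda$ with colors from $C$, and functions
$r:C\longrightarrow\omega_1$ and $k:C\longrightarrow\omega$ with the following
property. If a tuple $\bar a$ has color $e$, then $k(e)$ is less than the
length of $\bar a$, and for every $b<\lambda$ not occurring in $\bar a$,
\begin{equation}
c\big(\bar a(k(e)/b)\big)=e\quad\mbox{ implies }\quad
r\big(c(\bar a\conc b)\big)<r(e).\tag{$\circledast$}
\end{equation}
\end{lemma}

\begin{proof}
Let $\bbM,\delta^*$ witness $\NPr(\lambda)$. For each countable
$S\subseteq\lambda$ fix an injection $f_S:S\longrightarrow\omega$.

Given a tuple $\bar a$ with range $w$, let $\rho\leq\delta^*$ be least such
that $\rk(w,\bbM)\geq\rho$ fails. By \ref{rank}(b), $\rho$ is zero or a
successor. Choose $\varphi,k$ witnessing the failure of \ref{rank}(a) or
\ref{rank}(c), respectively, and let $S=S(\bar a,\varphi,k)$. Note that
$a_k\in S$. If $\rho=0$, then $S$ is countable and we put $\ell=f_S(a_k)$;
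otherwise we put $\ell=0$. Let $c(\bar a)=(\rho,\varphi,k,\ell)$. The set $C$
of these colors is countable. For $e=(\rho,\varphi,k,\ell)\in C$ let
$r(e)=\rho$ and $k(e)=k$.

Suppose that $b\notin w$ and that both $\bar a$ and $\bar a(k/b)$ have color
$(\rho,\varphi,k,\ell)$. The two tuples determine the same set $S$, so
$b\in S$. If $\rho=0$, then $f_S(b)=\ell=f_S(a_k)$, which is impossible. Hence
$\rho=\delta+1$ for some $\delta$. By the choice of $\varphi$ and $k$, the
relation $\rk(w\cup\{b\},\bbM)\geq\delta$ fails, and so
$r(c(\bar a\conc b))\leq\delta<\rho$.
\end{proof}

Since $(\circledast)$ concerns only finite sequences of ordinals, it remains
true in every forcing extension.

\section{From graphs to translations}

\begin{definition}
\begin{enumerate}
\item (See \cite[Definition 3.1]{RS1}.) A set $B\subseteq\can$ is a
$k$--{\bf npots}--set if every perfect $P\subseteq\can$ has elements $u,v$ with
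$|(B+u)\cap(B+v)|<k$.
\item A {\em graph\/} on $X$ is a symmetric irreflexive relation
$E\subseteq X\times X$. A {\em clique\/} is a subset of $X$ in which any two
distinct elements are $E$--related.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{transfer}
Let $E$ be a $\Sigma^0_2$ graph on a compact zero-dimensional metrizable space
$X$, and assume that $E$ has no perfect clique. Then there are an embedding
$h:X\longrightarrow\can$ and a $\Sigma^0_2$ $5$--{\bf npots}--set
$B\subseteq\can$ such that $(B+h(x))\cap(B+h(y))$ contains a perfect set
whenever $(x,y)\in E$.
\end{proposition}

\begin{proof}
We start with the classical observation that $\can$ contains a linearly
independent copy of itself. For $t\in\can$, the sets $\{t\rest n:n<\omega\}$
are infinite, pairwise almost disjoint subsets of the countable set
${}^{\omega>}2$. So their characteristic functions are linearly independent,
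and they depend continuously on $t$.

Let $Z=X\times X\times\can$, and embed the disjoint union of $X$ and $Z$ into
this copy. Identifying points with their images, we may assume that $X$ and
$Z$ are disjoint compact subsets of $\can$ and that $X\cup Z$ is linearly
independent. The map $h$ is now the inclusion. Write $[x,y,t]$ for the vector
in $Z$ corresponding to $(x,y,t)$, and define
\[B=\big\{[x,y,t]+x,\ \ [x,y,t]+y\ :\ (x,y)\in E,\ t\in\can\big\}.\]
This is the union of two continuous images of the $\sigma$--compact set
$E\times\can$, so it is $\Sigma^0_2$. If $(x,y)\in E$, then $(B+x)\cap(B+y)$
contains the perfect set $\{[x,y,t]:t\in\can\}$.

Each vector in the span of $X\cup Z$ is the sum of a unique finite subset of
$X\cup Z$, which we call its {\em support}. The support of an element of $B$
has exactly one point in $Z$, and each point of $Z$ lies in the supports of at
most two elements of $B$.

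\begin{claim}
\label{five}
If $u,v\in\can$ are distinct and $|(B+u)\cap(B+v)|\geq 5$, then $u+v=x+y$ for
some $(x,y)\in E$.
\end{claim}

\begin{proof}[Proof of the Claim]
There are at least five $b\in B$ such that $u+v=b+b'$ for some $b'\in B$. The
support of $u+v$ therefore has either two points in $Z$ or none. If it has two,
then each such $b$ has one of them in its support, which leaves at most four
possibilities for $b$. So it has none. Then $b$ and $b'$ are the two elements
of $B$ built from the same $[x,y,t]$, and $b+b'=x+y$.
\end{proof}

Suppose that $P$ is perfect and $|(B+u)\cap(B+v)|\geq 5$ for all $u,v\in P$.
Translating $P$, we may assume that ${\mathbf 0}\in P$. By Claim \ref{five},
the support of each nonzero $u\in P$ is a two-element subset of $X$. Any two
of these pairs meet, since otherwise some $u+v$ would have a four-element
support, contrary to the same Claim. There are infinitely many pairs and they
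all meet a fixed one, so some $x^*\in X$ belongs to infinitely many of them. A
pair omitting $x^*$ meets at most two pairs containing $x^*$. Hence $x^*$
belongs to all our pairs, and $P+x^*\subseteq X$.

If $x,y\in P+x^*$ are distinct, then Claim \ref{five} gives $(x',y')\in E$ with
$x+y=x'+y'$, and $\{x,y\}=\{x',y'\}$ by independence. Thus $P+x^*$ is a
perfect clique, a contradiction.
\end{proof}

\section{The forcing}
The edge relation of our graph is fixed in advance. The forcing chooses only
the set of vertices, a closed subset of ${}^\omega 3$, and a large clique in
it.

\begin{definition}
A set (or a tuple) of sequences with values in $3=\{0,1,2\}$, all of the same
length $\leq\omega$, is {\em $n$--coherent\/} if it has no members $s,t$ such
that $s(i)=1$ and $t(i)=2$ for some $i\geq n$.
\end{definition}

\begin{theorem}
\label{main}
Assume $\NPr(\lambda)$. There is a ccc forcing notion $\bbP$ of size $\lambda$
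which forces the following: there are a $\Sigma^0_2$ $5$--{\bf npots}--set
$B\subseteq\can$ and distinct $\eta_\alpha\in\can$ (for $\alpha<\lambda$) such
that $(B+\eta_\alpha)\cap(B+\eta_\beta)$ contains a perfect set for all
$\alpha,\beta<\lambda$.

In particular, for every $3\leq\iota<\omega$ it is forced that $B$ is a
$2\iota$--{\bf npots}--set and that
$|(B+\eta_\alpha)\cap(B+\eta_\beta)|\geq 2\iota$ for all
$\alpha,\beta<\lambda$.
\end{theorem}

\begin{proof}
Fix $C,c,r,k$ as in Lemma \ref{coloring}. {\em A condition\/} in $\bbP$ is a
one-to-one function
\[p:w^p\longrightarrow{}^{n^p}3,\]
where $w^p\subseteq\lambda$ is finite and nonempty and $n^p<\omega$. Clearly
$|\bbP|=\lambda$. Let $T^p$ be the range of $p$, and color the tuples in $T^p$
by
\[c^p\big(p(\bar a)\big)=c(\bar a).\]
{\em The order\/} is given by: $p\leq q$ if and only if $w^p\subseteq w^q$,
$n^p\leq n^q$, and
\begin{enumerate}
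\item[$(*)_1$] $q(\alpha)\rest n^p=p(\alpha)$ for $\alpha\in w^p$, and
$s\rest n^p\in T^p$ for all $s\in T^q$;
\item[$(*)_2$] $\{q(\alpha):\alpha\in w^p\}$ is $n^p$--coherent;
\item[$(*)_3$] if $\bar s$ is an $n^p$--coherent tuple in $T^q$, then
$\bar s\rest n^p$ has no repetitions and $c^p(\bar s\rest n^p)=c^q(\bar s)$.
\end{enumerate}
To check transitivity, let $p\leq q\leq q'$. Clause $(*)_1$ for $p,q'$ is
clear. For $(*)_2$, use $p\leq q$ at the coordinates in $[n^p,n^q)$ and
$q\leq q'$ at those in $[n^q,n^{q'})$. For $(*)_3$, an $n^p$--coherent tuple
$\bar s$ in $T^{q'}$ is also $n^q$--coherent. So $\bar s\rest n^q$ is a tuple
in $T^q$ of the same color. It is still $n^p$--coherent, and we may apply
$p\leq q$ to it.

\begin{claim}
\label{amalgam}
Suppose that $p,p'\in\bbP$ agree on $w^p\cap w^{p'}$, and that
$n^p=n^{p'}=n$, $T^{p'}\subseteq T^p$ and $c^{p'}\subseteq c^p$. Define $q$ on
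$w^p\cup w^{p'}$ by
\[q(\alpha)=\begin{cases}
p(\alpha)\conc 0&\mbox{if }\alpha\in w^p\cap w^{p'},\\
p(\alpha)\conc 1&\mbox{if }\alpha\in w^p\setminus w^{p'},\\
p'(\alpha)\conc 2&\mbox{if }\alpha\in w^{p'}\setminus w^p.
\end{cases}\]
Then $q\in\bbP$ and $p\leq q$. If $T^{p'}=T^p$, then also $p'\leq q$.
\end{claim}

\begin{proof}[Proof of the Claim]
The function $q$ is one-to-one on each of the three parts of its domain, and
the last digit tells the parts apart. So $q\in\bbP$. Clause $(*)_1$ holds as
$T^{p'}\subseteq T^p$, and $(*)_2$ holds as no $q(\alpha)$ with
$\alpha\in w^p$ ends in $2$. If a tuple $\bar s=q(\bar a)$ is $n$--coherent,
then its last digits omit $2$ or omit $1$, so $\bar a$ lies entirely in $w^p$
or entirely in $w^{p'}$. Accordingly, $\bar s\rest n$ is $p(\bar a)$ or
$p'(\bar a)$. In both cases it has no repetitions, and since
$c^{p'}\subseteq c^p$ we get $c^p(\bar s\rest n)=c(\bar a)=c^q(\bar s)$. This
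proves $(*)_3$. If $T^{p'}=T^p$, then $c^{p'}=c^p$, and the same argument
applies with $p,p'$ and $1,2$ interchanged.
\end{proof}

\begin{claim}
\label{ccc}
\begin{enumerate}
\item For $\beta<\lambda$ and $n<\omega$, the set
$D_{\beta,n}=\{p\in\bbP:\beta\in w^p,\ n^p>n\}$ is dense.
\item $\bbP$ has the Knaster property, so it is ccc.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
(1)\quad Given $p$, let $p'$ have domain $\{\beta\}$ and a value in $T^p$,
namely $p(\beta)$ if $\beta\in w^p$. Tuples have length at least $2$, so
$c^{p'}$ is empty. Claim \ref{amalgam} gives $q\geq p$ with $\beta\in w^q$ and
$n^q=n^p+1$. Now repeat this step.

\noindent (2)\quad There are only countably many triples $(n^p,T^p,c^p)$, and
only countably many functions from a given finite set to ${}^{\omega>}3$.
Hence, by the $\Delta$--system lemma, every uncountable set of conditions has
an uncountable subset whose members have the same triple, have domains forming
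a $\Delta$--system, and agree on its root. By Claim \ref{amalgam}, any two of
them are compatible.
\end{proof}

Let $G\subseteq\bbP$ be generic over $\bV$. From now on we argue in $\bV[G]$.
Using Claim \ref{ccc}(1), choose $p_0\leq p_1\leq\ldots$ in $G$ such that the
numbers $n_j=n^{p_j}$ strictly increase. Put
\begin{align*}
X&=\{x\in{}^\omega 3: x\rest n_j\in T^{p_j}\mbox{ for all }j<\omega\},\\
E&=\{(x,y)\in X\times X: x\neq y\mbox{ and $\{x,y\}$ is $n$--coherent for
some }n\},\\
x_\alpha&=\bigcup\{p(\alpha):p\in G,\ \alpha\in w^p\}\in{}^\omega 3
\qquad\mbox{for }\alpha<\lambda.
\end{align*}
The set $X$ is closed. Being $n$--coherent is a closed condition, so $E$ is a
$\Sigma^0_2$ graph on $X$. Since $G$ is directed, $(*)_1$ implies that each
$x_\alpha$ belongs to $X$. If $\alpha\neq\beta$, take $p\in G$ with
$\alpha,\beta\in w^p$. Then $x_\alpha\neq x_\beta$ because $p$ is one-to-one,
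and $\{x_\alpha,x_\beta\}$ is $n^p$--coherent by $(*)_2$. Thus
$\{x_\alpha:\alpha<\lambda\}$ is a clique of size $\lambda$.

\begin{claim}
\label{noperfect}
The graph $E$ has no perfect clique.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $P\subseteq X$ is a perfect clique. A {\em box\/} is a product
$U=U_0\times\ldots\times U_{m-1}$, where $m\geq 2$, of pairwise disjoint,
nonempty, relatively open subsets of $P$. Say that $U$ {\em has color\/}
$e\in C$ if for all sufficiently large $j$ and all $\bar x\in U$, the sequence
$\bar x\rest n_j$ is a tuple and $c^{p_j}(\bar x\rest n_j)=e$.

We first show that {\em every box $U$ contains a box which has a color}. As
$P$ is a clique, $U$ is covered by the relatively closed sets
$\{\bar x\in U:\bar x\mbox{ is $n$--coherent}\}$, for $n<\omega$. By the Baire
category theorem, for some $n$ this set contains a box $U'$. Pick
$\bar y\in U'$, and pick $i$ such that $n_i\geq n$ and $\bar y\rest n_i$ has
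no repetitions. Then
\[U''=\{\bar x\in U':\bar x\rest n_i=\bar y\rest n_i\}\]
is a box. If $\bar x\in U''$ and $j\geq i$, then $\bar x\rest n_j$ is an
$n_i$--coherent tuple in $T^{p_j}$, so $(*)_3$ gives
$c^{p_j}(\bar x\rest n_j)=c^{p_i}(\bar y\rest n_i)$. Hence $U''$ has a color.

Among all boxes which have a color (with any $m\geq 2$), choose
$U=U_0\times\ldots\times U_{m-1}$ whose color $e$ has the least value $r(e)$.
Let $k=k(e)$, so $k<m$. Since $P$ has no isolated points, $U_k$ has disjoint
nonempty open subsets $W_0,W_1$. The box
\[U_0\times\ldots\times U_{k-1}\times W_0\times U_{k+1}\times\ldots\times
U_{m-1}\times W_1\]
contains a box with some color $e'$. Take a point $\bar x\conc y$ of this
smaller box, and note that both $\bar x$ and $\bar x(k/y)$ belong to $U$. Fix a
sufficiently large $j$, and let $\bar a\conc b$ be the tuple in $w^{p_j}$
which $p_j$ sends to $(\bar x\conc y)\rest n_j$. Then
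\[c(\bar a)=c\big(\bar a(k/b)\big)=e\quad\mbox{ and }\quad
c(\bar a\conc b)=e'.\]
Now $(\circledast)$ gives $r(e')<r(e)$, contradicting the choice of $U$.
\end{proof}

Apply Proposition \ref{transfer} to $X$ and $E$, obtaining $h$ and $B$, and
let $\eta_\alpha=h(x_\alpha)$. These points are distinct, $B$ is a
$\Sigma^0_2$ $5$--{\bf npots}--set, and $(B+\eta_\alpha)\cap(B+\eta_\beta)$
contains a perfect set for $\alpha\neq\beta$, hence also for $\alpha=\beta$.
The last assertion of the theorem follows because $2\iota\geq 5$.
\end{proof}

We also recover \cite[Corollary 4.5]{RS1}.

\begin{corollary}
If Martin's Axiom holds, $\lambda<2^{\aleph_0}$ and $\NPr(\lambda)$, then
there exist $B$ and $\langle\eta_\alpha:\alpha<\lambda\rangle$ as in Theorem
\ref{main}.
\end{corollary}

\begin{proof}
The argument after Claim \ref{ccc} works for any filter $G$ which meets the
$\lambda$ many dense sets $D_{\beta,n}$.
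\end{proof}

\section{A question}
The group $\can$ entered the proof only through Proposition \ref{transfer}.
The results of \cite{RS3} suggest asking how far that proposition extends.

\begin{problem}
Which uncountable Polish groups can replace $\can$ in Proposition
\ref{transfer}, using left translations and allowing some other integer in
place of $5$?
\end{problem}

\end{document}
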